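\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Statistical stability of Lorenz attractors: a short proof]
{A short proof of the statistical stability of geometric Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alves and Soufi proved that the SRB measure of a geometric Lorenz attractor
varies continuously with the vector field in the weak$^*$ topology. We give a
short elementary proof. We show that any limit of SRB measures gives full mass
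to the basin of the SRB measure of the limit vector field, and therefore equals
that measure. The main estimate is a uniform bound on the images of Lebesgue
measure under the one-dimensional Lorenz maps, and it follows from the product
rule. No perturbation theory of transfer operators and no entropy theory is
used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A single orbit of a chaotic system cannot be predicted for long, but its time
averages are often the same for almost all initial states. The measures which
describe these averages go back to the work of Sinai, Ruelle and Bowen on
uniformly hyperbolic systems \cite{Si,Ru,BoRu}. We write $X^t$ for the flow of a
vector field $X$ on $\mathbb R^3$.

\begin{definition}[SRB measures]
The \emph{basin} of an $X^t$-invariant probability measure $\mu$ consists of the
points $p$ such that
\[
\frac1T\int_0^T\varphi(X^t(p))\,dt\longrightarrow\int\varphi\,d\mu
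\quad\text{as }T\to+\infty
\]
for all continuous $\varphi$. If the basin has positive volume, then $\mu$ is an
\emph{SRB measure}.
\end{definition}

The equations of a system are only known approximately, so one wants these
averages to change little when the equations do. Alves and Viana \cite{AV}
formulated this requirement as follows.

\begin{definition}[Statistical stability]
Let $\mathcal X$ be a topological space of vector fields and $U$ a bounded open
set with $X^t(\bar U)\subset U$ for all $t>0$ and $X\in\mathcal X$. Suppose that
every $X\in\mathcal X$ has exactly one SRB measure $\mu_X$ in this \emph{trapping
region}. The family is \emph{statistically stable} when $X\mapsto\mu_X$ is
weak$^*$ continuous.
\end{definition}

The purpose of this note is to give a simple proof of this property for geometric
Lorenz flows.

\subsection{Lorenz equations}
Sensitive dependence on initial conditions was observed numerically by Lorenz
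\cite{Lo} in the system
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z .
\]
Its attractor contains an equilibrium together with regular orbits accumulating
on it, so the uniformly hyperbolic theory does not apply. Geometric models for
this behavior were built in \cite{ABS,GW}, and Tucker \cite{Tu} later proved that
the equations do have an attractor of this type.

\subsection{Geometric model}
We recall the model in outline and refer to \cite{AP} for its construction. The
vector field $X_0$ is linear near the origin, with eigenvalues
$0<-\lambda_3<\lambda_1<-\lambda_2$. It is transverse to the square
$\Sigma=I\times I\times\{1\}$, where $I=[-\frac12,\frac12]$. Orbits starting on
the segment $\{x=0\}$ of $\Sigma$ converge to the origin. The other orbits
starting on $\Sigma$ come back to it after a time of order $|\log|x||$. The
return map sends segments $\{x=\mathrm{const}\}$ into segments of the same kind
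and contracts them, so it induces a map of $I\setminus\{0\}$ into $I$. This
\emph{Lorenz map} is expanding, convex to the left of $0$ and concave to the
right, and its derivative tends to infinity at $0$.

\subsection{Statement of results}
Under suitable conditions on the eigenvalues, this structure persists, with a
smooth foliation, under $C^2$ perturbations of $X_0$ \cite{R81,R84}. We work
with the family considered by Alves and Soufi \cite{AS}.

\begin{definition}\label{de.family}
The family $\mathcal X$ of \emph{geometric Lorenz vector fields} is a $C^2$
neighborhood of $X_0$, with a common trapping region $U\supset\Sigma$, whose
members $X$ satisfy the following conditions.
\begin{enumerate}
\item[(L1)] The set $\bigcap_{t\ge0}X^t(U)$ is an attractor with a hyperbolic
singularity.
\item[(L2)] The square $\Sigma$ is transverse to $X$. The return time $\tau_X$
and the Poincar\'e map $P_X$ are defined and $C^1$ off a curve
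$\Gamma_X\subset\Sigma$.
\item[(L3)] The map $P_X$ preserves a $C^2$ foliation of $\Sigma$ by arcs, the
fibers of a projection $\pi_X:\Sigma\to I$, and $\Gamma_X=\pi_X^{-1}(O_X)$ for an
interior point $O_X$ of $I$. There are $C'>0$ and $0<\rho<1$ such that
$\dist(P_X^j(\xi),P_X^j(\eta))\le C'\rho^j\dist(\xi,\eta)$ for $\xi,\eta$ on the
same leaf, whenever these iterates are defined.
\item[(L4)] The quotient map $f_X:I\setminus\{O_X\}\to I$, given by
$f_X\circ\pi_X=\pi_X\circ P_X$, is transitive and $C^2$ on its two branches.
Moreover $f_X'\ge c>1$, and $f_X'(x)\to+\infty$ as $x\to O_X$.
\item[(L5)] $\tau_X(\xi)\le-C\log|\pi_X(\xi)-O_X|$, with $C$ independent of $X$.
\item[(L6)] $f_X'$ is monotone on each branch.
\item[(L7)] If $Y\to X$ in $\mathcal X$, then $\pi_Y\to\pi_X$ uniformly,
$O_Y\to O_X$, and $f_Y'(x)\to f_X'(x)$ for every $x\ne O_X$.
\end{enumerate}
\end{definition}

Conditions (L1)--(L5) are \cite[Definition~3]{AS}. The last two also belong to
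the setting of that paper. Condition (L6) is the standing assumption made at the
start of its Section~2. Condition (L7) is a weak form of the continuous
dependence of the foliation and the quotient map, which is recalled from
\cite{R81,R84} in its Section~1.3 and used in its Sections~2 and~3.

\begin{maintheorem}[Alves--Soufi]\label{main}
The family $\mathcal X$ is statistically stable.
\end{maintheorem}

The proof in \cite{AS} establishes three convergence theorems in turn. The
invariant densities of the Lorenz maps converge by Keller's stability theorem
\cite{Ke}. Their lifts to $\Sigma$ converge by an exchange of limits. Finally,
the suspensions of the lifts converge by truncation of the return times. Bahsoun
and Ruziboev \cite{BR} treat $C^{1+\alpha}$ foliations by the same scheme, with
the Keller--Liverani theorem \cite{KL} as first step; see also \cite{FS}, and
\cite{GL} for quantitative results on Poincar\'e maps. Ara\'ujo \cite{Ar1,Ar2}
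covers all sectional-hyperbolic attracting sets by another route. He identifies a
limit of SRB measures through the characterization of these measures by the
entropy formula, together with robust entropy expansiveness \cite{PYY}.

We too pass to a weak$^*$ limit and identify it, as in \cite{AV,Ar1}. We do so
using only the definition of the basin: \emph{an invariant probability measure
which gives full mass to the basin of $\mu_X$ is equal to $\mu_X$}. In
Section~\ref{se.prelim} we bound the images of Lebesgue measure under the Lorenz
maps. In Section~\ref{se.leaves} we deduce that almost every leaf lies in the
basin. In Section~\ref{se.flow} we flow a compact set of such leaves for a fixed
time, and show that the SRB measures of nearby fields put almost all their mass
close to the resulting compact subset of the basin. None of the three convergence
theorems is needed, and no invariant measure on $I$ or on $\Sigma$ appears. What
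we offer is this simplification. The results of \cite{BR,Ar1} apply to larger
families than $\mathcal X$.

The two preparatory propositions are known in substance, and we prove them in
full. Proposition~\ref{pr.bound} comes from a Lasota--Yorke inequality \cite{LY},
written in terms of test functions as in \cite{Li}. The use of a weight vanishing
at the discontinuity is found in \cite{Ry}. Proposition~\ref{pr.leaves} is
implicit in the construction of the SRB measure in \cite{APPV}.

\section{Preliminaries}\label{se.prelim}

Besides textbook facts on measures and differential equations, we use one result.
It is the classical theorem that makes $\mu_X$ well defined, and it concerns one
vector field at a time. It is \cite[Theorem~B]{APPV}, which holds for every
singular-hyperbolic attractor of a $C^2$ three-dimensional flow, and in
particular for geometric Lorenz attractors.

\begin{theorem}\label{th.srb}
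Each $X\in\mathcal X$ has a unique SRB measure $\mu_X$ in $U$, and its basin
$B_X$ contains Lebesgue almost every point of $U$.
\end{theorem}

Let $\lambda$ be Lebesgue measure on $I$. For functions on $I$, we write
$\|\cdot\|$ for the supremum norm.

\begin{proposition}\label{pr.bound}
Every $X\in\mathcal X$ has a neighborhood $\mathcal V$ and a constant $M$ such
that $(f_Y^k)_*\lambda\le M\lambda$ for all $Y\in\mathcal V$ and $k\ge0$.
\end{proposition}

\begin{proof}
Put $u_Y(x)=\sgn(x-O_Y)/f_Y'(x)$ and $u_Y(O_Y)=0$. By (L4) and (L6), this
function is continuous, nondecreasing and $C^1$ off $O_Y$, hence absolutely
continuous. Also $\|u_Y\|<1$. As $Y\to X$, we have $u_Y\to u_X$ pointwise off
$O_X$ by (L7). The convergence is uniform, because the functions are monotone and
the limit is continuous. Taking $v\in C^1(I)$ close to $u_X$, we therefore obtain
$\theta<1$ and a neighborhood $\mathcal V$ of $X$ with
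\begin{equation}\label{eq.theta}
\|u_Y\|+\|u_Y-v\|\le\theta\quad\text{for all }Y\in\mathcal V .
\end{equation}

Fix $Y\in\mathcal V$ and drop the subscript. The probability measures
$\lambda_k=f^k_*\lambda$ satisfy $\lambda_k\le2^k\lambda$, since $f$ has two
expanding branches. Define
\[
V_k=\sup\Big\{\int\psi'\,d\lambda_k:\ \psi\text{ absolutely continuous on }I,\
\|\psi\|\le1\Big\},
\]
so that $V_0=2$. Let $g=|u|$. Off $O$ we have $gf'=1$ and $|g'|=u'$. Given $\psi$
as above, set $\chi=g\cdot(\psi\circ f)$ and $\chi(O)=0$. On the closure of each
branch $f$ extends to a monotone absolutely continuous function, and $g(O)=0$.
Hence $\chi$ is absolutely continuous on the whole of $I$, with
$\|\chi\|\le\|u\|$. By the product rule, almost everywhere,
\[
\psi'\circ f=\chi'-g'\cdot(\psi\circ f)\le\chi'+u'=\chi'+(u-v)'+v'.
\]
Integrating against $\lambda_k$ and using \eqref{eq.theta}, we get
\[
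\int\psi'\,d\lambda_{k+1}\le V_k\|\chi\|+V_k\|u-v\|+\|v'\|\le\theta V_k+\|v'\|.
\]
By induction, $V_k\le M:=2+\|v'\|/(1-\theta)$ for all $k$. Finally, for a Borel
set $A\subset I$, the function $x\mapsto\lambda(A\cap[-\frac12,x])$ has
derivative $\mathbf 1_A$ almost everywhere and norm $\lambda(A)$. Thus
$\lambda_k(A)\le V_k\lambda(A)\le M\lambda(A)$.
\end{proof}

\begin{remark}
Condition (L6) is used only in this proof. One may assume instead that $c$ is
uniform and the functions $(1/f_Y')'$ are uniformly integrable, for instance
bounded by $C|x-O_Y|^{-\beta}$ with a fixed $\beta<1$. In that case, truncate as
in \cite{GN}: since $\lambda_k\le V_k\lambda$,
\[
\int|g'|\,d\lambda_k\le R+V_k\int_{\{|g'|>R\}}|g'|\,d\lambda .
\]
For $R$ large the last integral is at most $(1-1/c)/2$, which gives
$V_{k+1}\le\frac12(1+1/c)V_k+R$.
\end{remark}

\section{Stable leaves of the Poincar\'e map}\label{se.leaves}

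In this section $X\in\mathcal X$ is fixed, and we omit it from the notation.

\begin{proposition}\label{pr.leaves}
For $\lambda$-almost every $x\in I$, the whole leaf $\pi^{-1}(x)$ is contained in
the basin $B$.
\end{proposition}

\begin{proof}
The basin is a union of orbits and has full volume in $U$. By transversality it
has full area in $\Sigma$, so by Fubini's theorem it meets almost every leaf. By
Proposition~\ref{pr.bound},
\[
\lambda\{x:|f^j(x)-O|<j^{-2}\}\le2Mj^{-2}.
\]
By the Borel--Cantelli lemma, almost every $x$ has an orbit which avoids $O$ and
satisfies $|f^j(x)-O|\ge j^{-2}$ for all large $j$. Let $\gamma$ be the leaf over
such a point and let $\xi,\eta\in\gamma$. It suffices to find $s\in\mathbb R$
with
\begin{equation}\label{eq.asym}
\dist\big(X^t(\xi),X^{t+s}(\eta)\big)\to0\quad\text{as }t\to+\infty,
\end{equation}
for then $\xi\in B$ implies $\eta\in B$.

Let $L=\sup_{\bar U}\|DX\|$. Gronwall's inequality gives $\|DX^t\|\le e^{Lt}$ on
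$U$ for $t\ge0$. The third coordinate of $X^{\tau(\zeta)}(\zeta)$ equals $1$ for
all $\zeta\in\Sigma\setminus\Gamma$. Differentiating this identity and using
transversality, we get $\|D\tau\|\le C_1e^{L\tau}$ for some constant $C_1$.

The arc $P^j(\gamma)$ joins $\xi_j=P^j(\xi)$ to $\eta_j=P^j(\eta)$. By (L3) its
length is $O(\rho^j)$, and by (L5) we have $\tau\le2C\log j$ on it for large $j$.
Integrating the two derivative bounds along this arc gives
\[
|\tau(\xi_j)-\tau(\eta_j)|
+\max_{0\le r\le\tau(\xi_j)}\dist\big(X^r(\xi_j),X^r(\eta_j)\big)
=O\big(\rho^jj^{2CL}\big).
\]
The right-hand side is summable, so $s_j=\sum_{i<j}(\tau(\eta_i)-\tau(\xi_i))$
converges to some $s$. For $t=\sum_{i<j}\tau(\xi_i)+r$ with
$0\le r\le\tau(\xi_j)$, we have $X^t(\xi)=X^r(\xi_j)$ and
$X^{t+s_j}(\eta)=X^r(\eta_j)$. Since $X$ is bounded on $U$, \eqref{eq.asym}
follows.
\end{proof}

\section{Statistical stability for the flow}\label{se.flow}

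Let $X_n\to X$ in $\mathcal X$. Objects attached to $X_n$ carry the subscript
$n$, and those attached to $X$ carry none. After discarding finitely many terms,
Proposition~\ref{pr.bound} holds for all $X_n$ with the same $M$. We may also
assume that $\tau_n\ge\tau_0>0$ for all $n$: the fields are uniformly bounded,
and their third components are uniformly bounded away from zero on a fixed
neighborhood of $\Sigma$.

\begin{lemma}\label{le.mass}
Let $E\subset I\setminus\{O_n\}$ be compact, suppose that $\tau_n\le T$ on
$\pi_n^{-1}(E)$, and set
\[
K_n=\{X_n^t(\xi):\ \xi\in\pi_n^{-1}(E),\ 0\le t\le T\}.
\]
Then $\mu_n(K_n)\ge1-D\sqrt{\lambda(I\setminus E)}$, where $D=2CM/\tau_0$.
\end{lemma}

\begin{proof}
Put $w(x)=-C\log|x-O_n|$ for $x\notin E$, and $w(x)=0$ for $x\in E$. For almost
every $x$, the $f_n$-orbit of $x$ avoids $O_n$ and, by
Proposition~\ref{pr.leaves}, there is a point $\xi\in B_n\cap\pi_n^{-1}(x)$.
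Between its $j$th and $(j+1)$th returns to $\Sigma$, the orbit of $\xi$ spends
time at most $w(f_n^j(x))$ outside $K_n$. This follows from the definition of
$K_n$ if $f_n^j(x)\in E$, and from (L5) otherwise. The first $k$ returns take
time at least $k\tau_0$. The time averages along this orbit converge weak$^*$ to
$\mu_n$, and $K_n$ is compact, so
\[
1-\mu_n(K_n)\le\liminf_{k\to\infty}\frac1{k\tau_0}\sum_{j=0}^{k-1}w(f_n^j(x)).
\]
Now integrate in $x$. Fatou's lemma, Proposition~\ref{pr.bound} and the
Cauchy--Schwarz inequality give
\[
1-\mu_n(K_n)\le\frac M{\tau_0}\int w\,d\lambda
\le\frac{2CM}{\tau_0}\sqrt{\lambda(I\setminus E)},
\]
because $\int_I\log^2|x-O_n|\,dx\le2\int_0^1\log^2s\,ds=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The probability measures on $\bar U$ form a weak$^*$ compact metrizable space. We
may therefore assume that $\mu_n\to\nu$, and we must show that $\nu=\mu$. For
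each $t\ge0$ we have $X_n^t\to X^t$ uniformly on $\bar U$, so $\nu$ is invariant
under the flow of $X$. It is enough to prove that $\nu(B)=1$. Indeed, for
continuous $\varphi$, invariance and dominated convergence then give
\[
\int\varphi\,d\nu
=\int_B\frac1S\int_0^S\varphi(X^t(p))\,dt\,d\nu(p)
\longrightarrow\int\varphi\,d\mu\quad\text{as }S\to+\infty.
\]

Let $\epsilon>0$. By Proposition~\ref{pr.leaves} and the regularity of $\lambda$,
there is a compact set $E\subset I\setminus\{O\}$ with $\pi^{-1}(E)\subset B$ and
$\lambda(I\setminus E)\le\epsilon^2$. Since $O_n\to O$, condition (L5) provides
$T$ such that $\tau_n\le T$ on $\pi_n^{-1}(E)$ for all large $n$. Define $K_n$ as
in Lemma~\ref{le.mass}, and let
\[
K=\{X^t(\xi):\ \xi\in\pi^{-1}(E),\ 0\le t\le T\}.
\]
This is a compact subset of $B$. We have $\pi_n\to\pi$ uniformly on $\Sigma$, and
$X_n^t(\xi)\to X^t(\xi)$ uniformly on $\Sigma\times[0,T]$. Hence every
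accumulation point of a sequence $p_n\in K_n$ belongs to $K$. For each
$\delta>0$, the closed $\delta$-neighborhood $K^\delta$ of $K$ thus contains
$K_n$ for all large $n$. By weak$^*$ convergence and Lemma~\ref{le.mass},
\[
\nu(K^\delta)\ge\limsup_{n\to\infty}\mu_n(K^\delta)\ge1-D\epsilon .
\]
Letting $\delta\to0$, we obtain $\nu(B)\ge\nu(K)\ge1-D\epsilon$. As $D$ does not
depend on $\epsilon$, we conclude that $\nu(B)=1$.
\end{proof}

\end{document}
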